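\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Genuine $N$-particle nonlocality from two-particle correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq3$ we give a Bell inequality which contains only one- and two-particle correlation functions, uses two dichotomic settings per observer, and detects genuine $N$-partite nonlocality (in the no-signaling sense) of an $N$-qubit state. Neither the order of the correlations nor the number of settings can be lowered. With a third setting, a permutation invariant inequality does the same for all $W$ states with $N\geq5$. High order correlations may also be missing from the state itself. For every $N\geq3$ we find a genuinely $N$-partite entangled state with only two-particle correlations, and a genuinely $N$-partite nonlocal state with no correlations between more than three particles. More generally, for each $3\leq K\leq N$ there is a state with no correlations above order $K$ whose genuine nonlocality is revealed by an inequality of order at most $N+3-K$.
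\end{abstract}

\maketitle

\section{Introduction}

Bell's theorem \cite{bell} allows one to recognize entanglement from measurement statistics alone. With $N$ observers one can ask whether the nonclassicality involves all of them. The statistics are called genuinely $N$-partite nonlocal if they cannot be reproduced by splitting the observers into two groups which share only classical randomness, even when arbitrary no-signaling correlations are allowed inside each group \cite{svet,defs}. This property implies genuine $N$-partite entanglement.

The standard multipartite inequalities \cite{svet,mermin,wwzb} are built of $N$-particle correlation functions. However, all such functions can vanish for a genuinely entangled state \cite{kasz}. This led Wie\'sniak, Nawareg and \.Zukowski \cite{wnz} to inequalities with lower order correlations only. Their main example is a five-qubit state without five-particle correlations, whose genuine entanglement is detected by an inequality of order four. Two questions follow. How low can the order of the \emph{inequality} be? How many orders can be missing from the \emph{state}?

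Much is known about the first question. Two-particle correlations suffice to exclude fully local models for any $N$ \cite{tura}, and they give device independent witnesses of entanglement depth \cite{aloy}. They can imply genuine nonlocality of three parties \cite{wurf}. Baccari \emph{et al.} \cite{baccari} studied two-particle inequalities with two dichotomic settings for larger $N$, but the groups which they certify to be genuinely nonlocal have at most seven members. Two recent constructions reach all $N$ parties. The inequalities of Makuta, Baccari and Augusiak \cite{makuta} use two settings and follow the stabilizers of a graph state, so their order is at least three. Those of Batle, Bia{\l}ecki and Bednorz \cite{batle} have only two-party terms, and hold even with signaling inside the groups. They require a tree of Bell pairs, with several qubits and multi-bit results at the inner sites, and a number of settings growing linearly with $N$. Genuine nonlocality is also known for every genuinely entangled pure state \cite{li}, by tests with no restriction on the order.

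As for the second question, many genuinely entangled states without $N$-particle correlations have been found, including ones with even $N$, and some were shown to violate local realism \cite{lask,schwemmer,tran,designolle}. These constructions are designed to remove the order $N$, or all odd orders. We know of none which removes all orders above a fixed one, and of no proof that such states can be genuinely nonlocal.

Here we prove the following for every $N\geq3$, with one qubit per observer.
\begin{enumerate}
\item[(i)] Genuine $N$-partite nonlocality is detected by an inequality of order two with two dichotomic settings per observer, Ineq.~(\ref{main}). Both numbers are the smallest possible.
\item[(ii)] There is a genuinely $N$-partite entangled state whose only nonzero correlation functions are of order two, Eq.~(\ref{rho2}). Order one would not suffice.
\item[(iii)] For each $3\leq K\leq N$ there is a state with no correlations above order $K$, Eq.~(\ref{rhoK}), whose genuine $N$-partite nonlocality is detected by a two-setting inequality of order at most $N+3-K$, Ineq.~(\ref{IK}).
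\end{enumerate}
The case $K=N-1$ of (iii) contains the effect of Ref.~\cite{wnz}. Order four, used there for five qubits, turns out to be enough for every $N\geq5$, even or odd, and it reveals genuine nonlocality as well as genuine entanglement. The inequalities in (i) and (iii) single out one observer. In the Appendix we give a permutation invariant inequality of order two, with three settings, which detects genuine nonlocality of the $W$ state for all $N\geq5$.

\subsection{Bell inequalities for hybrid models}

Observer $j$ chooses between two observables with results $A^j_1,A^j_2=\pm1$. We use the bits $a_j=(1-A^j_1)/2$ and $b_j=(1-A^j_2)/2$, and the counts
\begin{equation}
s=\sum_{m=1}^N a_m,\qquad s_i=\sum_{m\neq i}a_m,\qquad s_{ij}=\sum_{m\neq i,j}a_m .
\end{equation}
A correlation function of order $k$ is the mean product of the $\pm1$ results of $k$ different observers. The mean value of a polynomial of degree $k$ in jointly measured bits is a constant plus a combination of correlation functions of order at most $k$. A state has no correlations of order $k$ if every product of Pauli operators $\sigma_x,\sigma_y,\sigma_z$ on $k$ different qubits has mean zero. We put $n=N-1$, and the index $l$ always runs over $2,\dots,N$.

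A \emph{hybrid model} gives the probability of results $r$ for settings $x$ as
\begin{equation}\label{hybrid}
P(r|x)=\sum_\lambda p_\lambda\,P_\lambda(r_S|x_S)\,P'_\lambda(r_{\bar S}|x_{\bar S}).
\end{equation}
Here $p_\lambda$ is a probability distribution, and the division into nonempty groups $S$ and $\bar S$ may depend on $\lambda$. Both factors are no-signaling: their marginals do not depend on the settings of the omitted observers. Statistics without such a model are genuinely $N$-partite nonlocal \cite{defs}. Any measurements on a biseparable state give statistics of the form (\ref{hybrid}). A linear inequality holds for all hybrid models once it holds for each single product in (\ref{hybrid}).

Our starting point is the Hardy-type inequality of Chen, Yu, Zhang, Lai and Oh \cite{chen} (see also \cite{curchod}). With the settings of the first observer interchanged, it says that hybrid models obey
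\begin{equation}\label{hardy}
P(b_1=0,s_1=0)\leq P(s=0)+\sum_l\big[P(b_1=b_l=0,s_{1l}=0)+P(a_1=b_l=1,s_{1l}=0)\big].
\end{equation}
We recall the proof. Take a single product, and an observer $l$ who is not in the group of observer $1$. By no-signaling, the probability of $s_{1l}=0$ does not depend on the settings of these two. If it vanishes, so does the left hand side. Otherwise condition on $s_{1l}=0$. The conditional statistics of $1$ and $l$ form a product, so they are marginals of a joint distribution of $a_1,b_1,a_l,b_l$. If $b_1=a_l=0$, then at least one of the events $a_1=a_l=0$, $b_1=b_l=0$, $a_1=b_l=1$ occurs. This gives (\ref{hardy}) with only the $l$th term of the sum, and the other terms are nonnegative.

\section{Bell inequalities involving only two-particle correlations}

Each probability in (\ref{hardy}) involves all $N$ observers. One cannot just delete the high order correlation functions from it, as the bound would be lost. Instead we replace the indicator of each event by a quadratic polynomial, which lies below it on the left hand side and above it on the right hand side. The bound then survives automatically. The task is to find a quantum experiment in which the replacement costs less than the violation.

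\subsection{$N=3$}

For any three bits one has
\begin{align}
(1-x)(1-y)(1-z)&\geq(1-x)(1-y-z),\label{low3}\\
(1-x)(1-y)(1-z)&\leq 1-x-y-z+xy+xz+yz.\label{up3}
\end{align}
We apply (\ref{low3}) with $x=b_1$ to the left hand side of (\ref{hardy}), and (\ref{up3}) to the three events on the right in which all bits vanish. The two remaining probabilities are at most $\langle a_1b_2\rangle$ and $\langle a_1b_3\rangle$. Collecting terms gives
\begin{equation}
\sum_{j=1}^3\langle a_j+b_j\rangle-\big\langle a_1a_2+a_1a_3+a_2a_3+(a_1+b_1)(b_2+b_3)+a_2b_3+b_2a_3\big\rangle\leq2 .
\end{equation}
Note where the losses occur. Relation (\ref{up3}) is an equality unless all three bits equal $1$, and (\ref{low3}) is an equality unless $y=z=1$. Both events are rare if the state carries a single excitation and the two settings of each observer are close.

\subsection{General case}

Let
\begin{equation}
q(x)=\tfrac12(x-1)(x-2).
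\end{equation}
This polynomial is nonnegative on the integers, and $q(0)=1$. It therefore bounds from above the indicator of $x=0$. For integers $x\geq0$, the polynomial $1-x$ bounds the same indicator from below. These are the first two Bonferroni inequalities \cite{bonf}. Quadratic functions of a collective count also underlie the inequalities of Ref.~\cite{tura}.

Insert the two bounds into (\ref{hardy}), and drop the condition $s_{1l}=0$ from its last term. We obtain, for every hybrid model,
\begin{equation}\label{I2}
I\equiv\langle(1-b_1)(1-s_1)\rangle-\langle q(s)\rangle-\sum_l\big[\langle q(b_1+b_l+s_{1l})\rangle+\langle a_1b_l\rangle\big]\leq0 .
\end{equation}
For bits $x_i$ one has $q(\sum_ix_i)=1-\sum_ix_i+\sum_{i<j}x_ix_j$. Hence (\ref{I2}) reads explicitly
\begin{align}\label{main}
&\langle a_1+(n-1)b_1\rangle+\sum_l\langle(n-1)a_l+b_l\rangle
-\sum_l\langle a_1a_l+a_1b_l+b_1b_l+(n-2)b_1a_l\rangle\nonumber\\
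&\qquad-\sum_{2\leq l<m\leq N}\langle(n-1)a_la_m+a_lb_m+b_la_m\rangle\leq n .
\end{align}
Only single observers and pairs appear. The bound is reached when $a_2=b_2=1$ and all other bits vanish.

No smaller scenario can work. Single-observer statistics are always reproduced by independent observers, so order two is necessary. If some observer has just one setting, the result of that observer can serve as $\lambda$ in (\ref{hybrid}). Thus everyone needs at least two settings.

\subsection{Violations}

Let $|e_j\rangle$ be the state with qubit $j$ in $|1\rangle$ and all others in $|0\rangle$. Take
\begin{equation}\label{psi}
|\psi\rangle=\alpha|e_1\rangle+\beta\sum_l|e_l\rangle,\qquad \alpha,\beta>0,\qquad \alpha^2+n\beta^2=1,
\end{equation}
and the observables
\begin{equation}\label{obs}
\hat A^j_1=\sigma_z,\qquad \hat A^j_2=\cos2\theta_j\,\sigma_z+\sin2\theta_j\,\sigma_x,
\end{equation}
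with $\theta_1=\phi$ and $\theta_l=-\theta$. The result $b_j=0$ corresponds to the vector $\cos\theta_j|0\rangle+\sin\theta_j|1\rangle$.

In this state $s=1$ with certainty, while $s_1$ and $s_{1l}$ take only the values $0$ and $1$. Therefore
\begin{equation}
\langle q(s)\rangle=0,\qquad\langle(1-b_1)(1-s_1)\rangle=\alpha^2\sin^2\phi,\qquad\langle a_1b_l\rangle=\alpha^2\sin^2\theta .
\end{equation}
The number $b_1+b_l+s_{1l}$ lies between $0$ and $3$. The polynomial $q$ equals $1$ at the two ends of this range and vanishes at $1$ and $2$. The value $3$ requires the excitation to be on one of the other $n-1$ qubits, in which case qubits $1$ and $l$ are in $|00\rangle$. Adding the probabilities of the values $0$ and $3$ we get
\begin{equation}
\langle q(b_1+b_l+s_{1l})\rangle=(\alpha\sin\phi\cos\theta-\beta\cos\phi\sin\theta)^2+(n-1)\beta^2\sin^2\phi\,\sin^2\theta .
\end{equation}
The last term is the whole price of passing from (\ref{hardy}) to (\ref{I2}). It is of fourth order in the angles, whereas the positive term of $I$ is of second order.

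We cancel the square by choosing $\tan\theta=(\alpha/\beta)\tan\phi$. With $\eta=\alpha^2/\beta^2$ and $\tau=\tan^2\phi$ one has $\sin^2\theta=\eta\tau/(1+\eta\tau)$, and
\begin{equation}
I(\psi)=\alpha^2\sin^2\phi\left[1-\frac{n(n-1)\tau+n\eta(1+\tau)}{1+\eta\tau}\right].
\end{equation}
Now put $\eta=1/(3n)$ and $\tau=1/(3n^2)$. Then $\alpha^2=\sin^2\phi=1/(3n^2+1)$. The numerator of the fraction is $\frac23-\frac1{3n}+\frac1{9n^2}<\frac23$. Thus
\begin{equation}\label{viol}
I(\psi)>\frac{1}{3(3n^2+1)^2}>0
\end{equation}
for every $N\geq3$, which proves (i). Any no-signaling statistics with these two-particle marginals are genuinely $N$-partite nonlocal, whatever their higher order correlations are.

\section{States without higher order correlations}

The state (\ref{psi}) does have $N$-particle correlations, since the product of all $\sigma_z$ results is $-1$. We now remove the high orders from the state. Let $\hat s=\sum_j|1\rangle\langle1|_j$ be the number of excitations. We look for positive few-particle operators which commute with $\hat s$, vanish for $\hat s=0$, and have rank one for $\hat s=1$.

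\subsection{Two-particle correlations only}

Put $w_1=-n$ and $w_l=1$, and consider the rotationally invariant operator
\begin{equation}\label{rho2}
\rho_2=\frac1{2^N}\Big[1+\binom N2^{-1}\sum_{i<j}w_iw_j\,\vec\sigma_i\cdot\vec\sigma_j\Big].
\end{equation}
It has unit trace, and its only nonzero correlation functions are of order two.

To see that it is positive, let $\vec J=\frac12\sum_l\vec\sigma_l$. Then
\begin{equation}
2^N\binom N2\rho_2=\frac{n(n-2)}2+2\vec J^{\,2}-2n\,\vec\sigma_1\cdot\vec J .
\end{equation}
This commutes with $\vec J^{\,2}$, whose eigenvalues are $J(J+1)$ with $J=n/2-k$ and $k$ a nonnegative integer. For a given $J$ one has $\vec\sigma_1\cdot\vec J\leq J$. The right hand side is therefore at least $2k(k-1)\geq0$. This positivity is the equal weight case of the octopus inequality of Caputo, Liggett and Richthammer \cite{octopus}, known from the theory of random transpositions.

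Next, $\sum_jw_j=0$ and $\sum_{i<j}w_iw_j=-\binom N2$. In terms of the swaps $F_{ij}=(1+\vec\sigma_i\cdot\vec\sigma_j)/2$, the state is thus a positive multiple of
\begin{equation}
H=\sum_{i<j}w_iw_j(F_{ij}-1).
\end{equation}
One has $H|0\dots0\rangle=0$ and $\langle e_i|H|e_j\rangle=w_iw_j$. For $i=j$ the latter follows from $-w_i\sum_{m\neq i}w_m=w_i^2$.

Genuine entanglement now follows by an argument of Tran \emph{et al.} \cite{tran}. Suppose that $\rho_2=\sum_\mu|v_\mu\rangle\langle v_\mu|$, where each vector is a product across some division. Every $|v_\mu\rangle$ is orthogonal to $|0\dots0\rangle$. Its one-excitation part is a multiple of $\sum_jw_j|e_j\rangle$, because that block of $\rho_2$ has rank one. For some $\mu$ the multiple is nonzero, so $\langle e_j|v_\mu\rangle\neq0$ for all $j$. Write this vector as $|\xi\rangle_S|\chi\rangle_{\bar S}$. One factor, say $|\xi\rangle$, has no component along $|0\dots0\rangle$. But then $\langle e_j|v_\mu\rangle=0$ for $j\in\bar S$, a contradiction.

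A state with no correlations above order one is a sum of single-qubit operators. It is diagonal in a product basis, and hence fully separable. This completes the proof of (ii).

\subsection{General case}

For the Bell test we also want to remove the sector $\hat s=2$, which would contribute to the last term of (\ref{hardy}). Fix $3\leq K\leq N$. Let $\psi_j=\langle e_j|\psi\rangle$ be the amplitudes of the state used in (\ref{viol}), and define
\begin{equation}
L=\sum_j\psi_j|0\rangle\langle1|_j,\qquad h(x)=\prod_{r=1}^{K-2}\Big(1-\frac xr\Big).
\end{equation}
Our states are
\begin{equation}\label{rhoK}
\rho_K=\frac{R_K}{\mathrm{Tr}R_K},\qquad R_K=L^\dagger h(\hat s)L+K\binom{\hat s}{K}.
\end{equation}

First we check the order of correlations. Let $\hat s_i$ and $\hat s_{ij}$ count the excitations outside the indicated qubits. In each term of $L^\dagger h(\hat s)L$, the qubits acted upon by $L$ and $L^\dagger$ are in $|0\rangle$ when $h(\hat s)$ is applied. Hence
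\begin{equation}
L^\dagger h(\hat s)L=\sum_i\psi_i^2\,|1\rangle\langle1|_i\,h(\hat s_i)+\sum_{i\neq j}\psi_i\psi_j\,|1\rangle\langle0|_i\,|0\rangle\langle1|_j\,h(\hat s_{ij}).
\end{equation}
Since $h$ has degree $K-2$, this is a sum of operators acting on at most $K$ qubits each. The same is true of $\binom{\hat s}K$, a polynomial of degree $K$ in $\hat s$. Thus all correlation functions of order above $K$ vanish, for all directions of measurement.

Now we check positivity. The operator $R_K$ commutes with $\hat s$ and vanishes on $|0\dots0\rangle$. On the sector $\hat s=x\geq1$ it equals $h(x-1)L^\dagger L+K\binom xK$. For $x=1$ this is $|\psi\rangle\langle\psi|$. For $2\leq x\leq K-1$ both terms vanish. For $x\geq K$ take a vector $v$ of the sector, with amplitudes labeled by the sets of excited qubits. The Cauchy--Schwarz inequality and $\sum_j\psi_j^2=1$ give
\begin{equation}
\|Lv\|^2=\sum_{|U|=x-1}\Big|\sum_{j\notin U}\psi_jv_{U\cup\{j\}}\Big|^2\leq\sum_{|U|=x-1}\sum_{j\notin U}|v_{U\cup\{j\}}|^2=x\|v\|^2 .
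\end{equation}
Moreover $|h(x-1)|=\binom{x-2}{K-2}$. The norm of the first term is therefore at most
\begin{equation}\label{norm}
x\binom{x-2}{K-2}\leq x\binom{x-1}{K-1}=K\binom xK ,
\end{equation}
which is the value of the second term. We have shown that
\begin{equation}\label{split}
R_K=|\psi\rangle\langle\psi|+R',
\end{equation}
where $R'$ is positive and supported on $\hat s\geq K$. In particular $\rho_K$ is a state.

\subsection{Violations}

It remains to make the inequality blind to $R'$. For this we use
\begin{equation}
f(x)=\prod_{r=K-2}^{N-2}\Big(1-\frac xr\Big),
\end{equation}
a polynomial of degree $N-K+1$. On the integers $0,\dots,N-2$ it satisfies $0\leq f\leq1$, with $f(0)=1$ and $f(x)=0$ for $x\geq K-2$. Every hybrid model obeys
\begin{align}\label{IK}
I_K\equiv{}&\langle(1-b_1)(1-s_1)f(s_{12})\rangle-\langle q(s)f(s_{12})\rangle\nonumber\\
&-\sum_l\big[\langle q(b_1+b_l+s_{1l})f(s_{1l})\rangle+\langle a_1b_lf(s_{1l})\rangle\big]\leq0 .
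\end{align}
Indeed, each polynomial in (\ref{IK}) equals $1$ on the corresponding event of (\ref{hardy}). Outside that event the first polynomial is nonpositive and the others are nonnegative. So (\ref{IK}) follows from (\ref{hardy}). Its order is at most $N+3-K$.

Measure $\rho_K$ with the settings which led to (\ref{viol}). On $R'$ any $N-2$ qubits carry at least $K-2$ excitations, so every factor $f$ vanishes. On $|\psi\rangle$ the first term is the same as in (\ref{I2}), because only $s_1=0$ contributes to it. The subtracted terms cannot grow, because $f\leq1$. By (\ref{split}),
\begin{equation}\label{violK}
I_K(\rho_K)\geq\frac{I(\psi)}{\mathrm{Tr}R_K}>0 .
\end{equation}
This proves (iii).

For $4\leq K\leq N-1$, neither the state nor the inequality contains $N$-particle correlations. For $K=3$ we get the genuinely $N$-partite nonlocal state
\begin{equation}
\rho_3\propto L^\dagger(1-\hat s)L+\tfrac12\hat s(\hat s-1)(\hat s-2),
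\end{equation}
in which the product of the spin results of any four or more observers averages to zero. In this case the inequality contains the high order correlation functions, and their vanishing is part of what the test establishes.

\section{Closing remarks}

Genuine nonlocality of any number of qubits can be certified from pairs of observers, with two dichotomic settings each. The order of the correlations present in the state need not grow with $N$ either. The least possible order is exactly two for genuine entanglement, and it is two or three for genuine nonlocality.

These results concern what is possible in principle. The violations found here are small (see the Appendix), and the order three inequalities of Ref.~\cite{makuta} tolerate much more noise. Our proofs also use no-signaling inside the groups, so we make no claim about Svetlichny's models \cite{svet}, which allow such signaling.

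Several questions remain. Can a state of many qubits with only two-particle correlations be genuinely nonlocal? Can the order $N+3-K$ be lowered, in particular to two for $K=N-1$? Is there a permutation invariant counterpart of (\ref{main}) with only two settings?

\appendix
\section{Further results}

\subsection{A permutation invariant inequality for $W$ states}

Give each observer a third dichotomic setting, with result $c_j\in\{0,1\}$. With sums over ordered pairs, define
\begin{align}
D&=\sum_j\langle(1-c_j)(1-s_j)\rangle,\qquad G=\frac1{N(N-1)}\sum_{i\neq j}\langle b_ib_j\rangle,\nonumber\\
Q&=\langle(s-1)^2\rangle+\sum_{i\neq j}\langle q(b_i+c_j+s_{ij})+b_ic_j\rangle .
\end{align}
All three are permutation invariant and of order two, and $G,Q\geq0$. We show that for $N\geq3$ every hybrid model satisfies
\begin{equation}\label{PI}
\tfrac9{10}D\leq G+(2N+100)\,Q .
\end{equation}
The constants are not optimized.

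Take a single product in (\ref{hybrid}). Put $\epsilon=P(s\neq1)$, $Z_{ij}=P(b_i=c_j=0,s_{ij}=0)$ and $X_{ij}=P(b_i=c_j=1)$, so that
\begin{equation}
\epsilon+\sum_{i\neq j}(Z_{ij}+X_{ij})\leq Q .
\end{equation}
We also have
\begin{equation}\label{Dbound}
D\leq\sum_jP(c_j=0,s_j=0)\leq\sum_jP(s_j=0)=P(s=1)+NP(s=0)\leq1+NQ .
\end{equation}
If $Q\geq1/100$, this already gives (\ref{PI}). So let $Q<1/100$.

Let $z$ and $z'$ be the probabilities that all bits $a_m$ vanish in $S$ and in $\bar S$, respectively. Name the groups so that $z\geq z'$. Then
\begin{equation}
1-\epsilon\leq z(1-z')+z'(1-z)=z+z'(1-2z).
\end{equation}
For $z<1/2$ the right hand side would be at most $1/2$, which is impossible. Hence $z\geq1/2$, and so $z\geq1-\epsilon$. Since $zz'=P(s=0)\leq\epsilon$, we also get $z'\leq2\epsilon$. There are now two cases.

\emph{Case 1: $P(b_i=0)\geq1/50$ for some $i\in S$.} For $j\in\bar S$, let $d_j$ be the probability that $c_j=0$ and all other observers in $\bar S$ get $a_m=0$. In the first sum of (\ref{Dbound}), a term with $j\in S$ is at most $z'$, and a term with $j\in\bar S$ is at most $d_j$. Thus $D\leq2N\epsilon+\sum_{j\in\bar S}d_j$. The probability that $b_i=0$ and all other observers in $S$ get $a_m=0$ is at least $1/50-\epsilon\geq1/100$. The groups are independent, so $Z_{ij}\geq d_j/100$. Therefore $D\leq(2N+100)Q$, and (\ref{PI}) holds.

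\emph{Case 2: $P(b_i=0)<1/50$ for all $i\in S$.} Fix $i\in S$ and $k\in\bar S$. We show that $P(b_k=0)\leq3/100$. By no-signaling, for any $j\neq k$,
\begin{equation}\label{step}
P(b_k=0,s_{kj}=0)\leq Z_{kj}+P(c_j=1).
\end{equation}

Suppose that $\bar S$ has at least two members. For $j\in\bar S$, independence gives $X_{ij}=P(b_i=1)P(c_j=1)$, so $P(c_j=1)\leq2X_{ij}$. Except with probability at most $2\epsilon$, all $a_m$ vanish in $S$ and $s_k\leq1$. When this happens, $s_{kj}=0$ for some $j\in\bar S\setminus\{k\}$. Hence
\begin{equation}
P(b_k=0)\leq2\epsilon+\sum_{j\in\bar S\setminus\{k\}}(Z_{kj}+2X_{ij})\leq2Q .
\end{equation}

If instead $\bar S=\{k\}$, choose $j\in S\setminus\{i\}$. Then $P(s_{kj}\neq0)\leq\epsilon$ and $P(c_j=1)\leq X_{ij}+P(b_i=0)$. Now (\ref{step}) gives $P(b_k=0)\leq Q+1/50$.

Thus every observer gets $b=0$ with probability at most $3/100$, and so $G\geq0.94$. By (\ref{Dbound}), $\frac9{10}D\leq\frac9{10}+NQ\leq G+NQ$. This completes the proof of (\ref{PI}).

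Now take $|W\rangle=N^{-1/2}\sum_j|e_j\rangle$. Let every observer measure $\sigma_z$ for $a_j$, and $\cos2\theta\,\sigma_z\pm\sin2\theta\,\sigma_x$ for $b_j$ and $c_j$, respectively. Put $u=\sin^2\theta$. Then $s=1$ with certainty and $D=u$. With probability $2/N$ one has $s_{ij}=0$. The pair is then in $(|01\rangle+|10\rangle)/\sqrt2$, for which $b_i\neq c_j$ always, and $b_i=b_j=1$ with probability $2u(1-u)$. Otherwise $s_{ij}=1$ and the pair is in $|00\rangle$. Therefore
\begin{equation}
G=\frac4Nu(1-u)+\Big(1-\frac2N\Big)u^2,\qquad Q=2(N-1)(N-2)u^2 .
\end{equation}
For $N\geq5$ the left hand side of (\ref{PI}) exceeds the right hand side by at least $u/10-4N^2(N+50)u^2$. The inequality is violated whenever $0<u<1/[40N^2(N+50)]$.

\subsection{Size of the violations}

For white noise all measured bits are independent and unbiased. Then (\ref{main}) gives $I=-n[(n-1)^2+4]/8\geq-n^3/4$. By (\ref{viol}), the violation survives an admixture of white noise of any weight up to
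\begin{equation}
\big[1+\tfrac34n^3(3n^2+1)^2\big]^{-1},
\end{equation}
which is of order $N^{-7}$.

For the states $\rho_K$, the bound (\ref{norm}) gives
\begin{equation}
\mathrm{Tr}R_K\leq1+2K\sum_{x\geq K}\binom Nx\binom xK=1+K\binom NK2^{N-K+1}.
\end{equation}
For $K=N-1$ the right hand side is $(2N-1)^2$. The violation (\ref{violK}) of the order four inequality, by a state without $N$-particle correlations, is thus at least of order $N^{-6}$. For a fixed $K$ our lower bound decreases exponentially with $N$.

\end{document}
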